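# Hitting definable patterns in graphs of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed sentence $\varphi$, we consider the problem of deleting vertices and edges of a graph $G$, and coloring the remaining vertices, at minimum cost so that the result satisfies $\varphi$. The sentence comes from first-order logic with disjoint-paths predicates. This covers hitting subgraphs, induced subgraphs, minors and topological minors, with or without colors, as well as properties that need quantifier alternation.

We determine the dependence on the treewidth $t$ of $G$ at every level of this logic. For $d$ blocks of quantifiers it is a tower of $d$ exponentials with a polynomial in $t$ on top. Thus disjoint-paths predicates add nothing to the height of the tower, and all the hitting problems above are solvable in time $2^{t^{O(1)}}|V(G)|$. If the models of $\varphi$ exclude a topological minor, then the tower collapses to $2^{O(t\log t)}$, for any number of blocks and on arbitrary input graphs. Both bounds are optimal unless $\mathrm{FPT}=\mathrm{W}[1]$.

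## 1 Introduction

By Courcelle's theorem [4], problems definable in monadic second-order logic (MSO) are solvable in time $f(t)\cdot n$ on graphs of treewidth $t$. The optimality programme in parameterized complexity asks for the best possible $f$. Logic sometimes answers this question for many problems at once. Pilipczuk [16] gave a modal formalism that guarantees a single-exponential $f$. Lokshtanov, Panolan, Saurabh, Xue and Zehavi [14] related $f$ to the quantifier structure of an MSO sentence, with nearly matching lower bounds under the Exponential Time Hypothesis (ETH). Under ETH, even problems in NP can require a double-exponential $f$ [7].

Cygan, Marx, Pilipczuk and Pilipczuk [5] showed that hitting the copies of a fixed subgraph takes time $2^{t^{O(1)}}n$, and that under ETH the degree of the polynomial is unbounded. Sau and Souza [21] proved similar results for induced subgraphs. Patterns that contain paths of unbounded length appear much harder. Such paths can cross a bag many times, and the natural algorithm has a double-exponential number of states. Cygan et al. asked for which minor-closed target classes this can be reduced to $2^{O(t\log t)}$. Baste, Sau and Thilikos [2] showed that it can be done for all of them.

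**Studied problems and motivation.** We study a common generalization of these problems. The logic FO+dp [23, 10] extends first-order logic on vertex-colored graphs by atoms
$$\mathrm{dp}\big((x_1,y_1),\dots,(x_\ell,y_\ell)\big).$$
Such an atom says that there are pairwise vertex-disjoint paths, the $i$-th of which joins $x_i$ to $y_i$. Single-vertex paths are allowed. Internally disjoint paths can be described by quantifying existentially over the neighbors of their ends.

Fix a finite set of colors and an FO+dp sentence $\varphi$. In **$\varphi$-Modification** we are given a graph $G$. We delete some vertices, give each remaining vertex a set of colors, and delete some of the remaining edges. The input specifies a cost in $\mathbb N\cup\{\infty\}$ for each choice at each vertex and for each edge deletion. We ask for the minimum cost of obtaining a model of $\varphi$. Infinite costs can forbid deletions or prescribe an input coloring.

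Earlier algorithms for FO+dp and its extensions address model checking on sparse classes [10, 22, 20]. Those of [22, 20] replace a graph with a small boundary by a representative whose size is bounded by some function of the boundary size. For optimization parameterized by treewidth, the growth of this function determines the running time.

**Our results and techniques.** Let $\exp_0(x)=x$ and $\exp_{d+1}(x)=2^{\exp_d(x)}$. A sentence has *$d$ blocks* if it is a Boolean combination of prenex sentences, each with at most $d$ maximal runs of like quantifiers. Throughout, $t\ge2$ is a given upper bound on the treewidth of $G$, and arithmetic on costs takes unit time.

**Theorem 1.** *If an FO+dp sentence $\varphi$ has $d\ge1$ blocks, then $\varphi$-Modification can be solved in time $\exp_d(t^{O(1)})\cdot|V(G)|$.*

Without dp atoms this follows from a routine count of first-order types. The content of the theorem is that dp atoms, whether positive or negated, do not raise the tower. For $d=1$, the bound $2^{t^{O(1)}}$ known for subgraphs extends to all patterns made of colors, edges, non-edges and paths.

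When the solution has to be sparse, quantifier alternation stops mattering as well.

**Theorem 2.** *Let $\varphi$ be an FO+dp sentence whose models exclude some fixed graph as a topological minor. Then $\varphi$-Modification can be solved in time $2^{O(t\log t)}\cdot|V(G)|$ on all graphs $G$.*

The algorithmic theorem of [2] is the case in which $\varphi$ forbids finitely many minors. Theorem 2 needs no closure property of the target class, not even closure under vertex deletion.

Individual sentences may admit faster algorithms, but neither theorem can be improved as a whole. Since refutations of ETH have recently been announced (see [12]), we follow work such as [15] and assume only $\mathrm{FPT}\ne\mathrm{W}[1]$.

**Theorem 3.** *Assume $\mathrm{FPT}\neq\mathrm{W}[1]$.*

*(a) For all integers $d,c\ge1$ there is a first-order sentence $\varphi$ with $d$ blocks such that $\varphi$-Modification cannot be solved in time $\exp_d(t^c)\cdot|V(G)|^{O(1)}$.*

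*(b) For no computable, nondecreasing and unbounded function $\omega$ can the minimum number of vertices hitting all subdivisions of $K_4$ be computed in time $2^{t\log t/\omega(t)}\cdot|V(G)|^{O(1)}$.*

Both algorithms rest on one lemma. It replaces a graph with $b$ boundary vertices by a *substitute* of size $\exp_{d-1}(b^{O(1)})$, or $O(b)$ in the sparse case. Substitutes play the role of the witness graphs of [5].

The proof combines several known ideas. From Golovach, Stamoulis and Thilikos [10] we take the device of giving each quantifier its own range, and the use of combed linkages to shrink these ranges in a flat wall. As in [2], an irrelevant-vertex argument then bounds the treewidth of a minor-free piece by $O(\sqrt b)$. For unbreakable pieces with a large clique minor, Schirrmacher et al. [22] showed that dp atoms collapse to first-order formulas. We prove a local form of this collapse that holds whatever is glued to the boundary. It lets us count types and replace most of the piece by a subcubic routing network.

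All hidden constants, including the degree in Theorem 1, depend on $\varphi$ and are built into the algorithms. We prove that they exist but do not compute them.

**Organization of the paper.** Section 2 fixes notation and states the tools we use. Theorems 1 and 2 are proved in Section 3, and Section 4 discusses special cases. Section 5 proves Theorem 3, and Section 6 lists open problems.

## 2 Preliminaries

**Graph notation.** Graphs are finite and simple. A *separation* of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. A graph is *$(q,k)$-unbreakable* if every separation of order at most $k$ has $|X|\le q$ or $|Y|\le q$. For brevity, a graph is *$h$-sparse* if it contains no subdivision of $K_h$.

A *linkage* is a family of pairwise disjoint paths, possibly single vertices. Its *pattern* is the family of the sets of ends of its paths. A pattern is *on* $T$ if all these ends lie in $T$, and it is *realizable* in $F$ if some linkage of $F$ has this pattern. A set $Z$ is *linked* in $F$ if every pattern on $Z$ is realizable. By adding singletons to a pattern, we may then require the paths to meet $Z$ only at their ends.

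**Guarded and boundaried graphs.** Fix the colors, an integer $h\geq5$, variables $x_1,\dots,x_m$, and a partition of the variables into $d$ intervals called blocks.

A *guarded graph* is a colored graph $G$ with sets $R_1,\dots,R_m\subseteq V(G)$, its *guards*. Its *size* is $\|G\|=|V(G)|+|E(G)|+\sum_i|R_i|$. A *guarded sentence* is a prenex FO+dp sentence that quantifies some of the variables in increasing order, using the same quantifier within each block, and in which $x_i$ ranges over $R_i$. Guards do not occur in atoms. Up to equivalence there are finitely many guarded sentences.

A *boundaried graph* is a guarded graph $G$ with a set $B\subseteq V(G)$. We write $b=|B|$. A *context* is a guarded graph $K$ with $V(K)\cap V(G)=B$, where vertices outside $B$ are renamed when necessary. The graph $G\oplus K$ is obtained by taking the unions of the vertex sets, edge sets, colors and guards.

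**Tools from graph minors.** The first tool is due to Robertson and Seymour.

**Theorem 4** ([17, (5.4)]; see also [22, Proposition 3.1]). *Let $Z\subseteq V(F)$, and fix a clique minor of $F$ with at least $\frac32|Z|$ branch sets. Suppose that no separation $(X,Y)$ of order less than $|Z|$ has $Z\subseteq X$ and a branch set disjoint from $X$. Then $Z$ is linked in $F$.*

The second is a form of the Flat Wall Theorem.

**Theorem 5** ([11, 6]). *For every $r$ there are $a$ and $c$ with the following property. Every $K_r$-minor-free graph $G$ of treewidth at least $cw$, where $w\geq1$, has a set $A$ of at most $a$ apices, a separation $(X,Y)$ of $G-A$, and a set $S$ with $X\cap Y\subseteq S\subseteq Y$, such that:*

1. *each component of $G[Y\setminus S]$, called a flap, has at most three neighbors in $S$, called its attachments;*
2. *the graph $\Gamma$ obtained from $G[S]$ by making the attachments of each flap a clique has treewidth at least $w$, and has a plane drawing with $X\cap Y$ on the outer face.*

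Let us explain how this follows from the cited statements. By [6], $G$ has a wall of height linear in its treewidth. By [11, Theorem 1.5], a subwall of linear height $w'$ is flat in $G-A$. Flatness in [11] means that the pegs of the wall lie in $X\cap Y$, and that $G[Y]$ can be drawn as above after repeated reductions along separations of order at most three. If $S$ is the set of surviving vertices, induction on the reductions gives item 1 and identifies the reduced graph with $\Gamma$.

For a small absolute constant $\varepsilon$, deleting any set $Z\subseteq S$ of at most $\varepsilon w'$ vertices leaves more than half of the pegs in one component of the wall, and hence in one component of $\Gamma-Z$. So $\Gamma$ has treewidth $\Omega(w')$.

For odd $p$, a *$p$-railed annulus* in a plane graph consists of $p$ disjoint nested cycles $C_1,\dots,C_p$ and $p$ disjoint paths, the *rails*. The rails lie in the closed annulus $\Delta$ between $C_1$ and $C_p$, and each meets each cycle in a nonempty path. The *band* is the closed annulus spanned by the three middle cycles. The third tool is a special case of the linkage combing theorem.

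**Theorem 6** ([9]). *For every $\ell$ there is an odd $p\geq5$ with the following property. Let $F=F_0\cup F_1\cup F_2$, where $F_0$ contains a $p$-railed annulus and is drawn in its region $\Delta$. Suppose that $F_1$ and $F_2$ are disjoint and meet $F_0$ only in $C_1$ and only in $C_p$, respectively. Then every realizable pattern with at most $\ell$ paths and no end in $\Delta$ is realized by a linkage whose intersection with the band is contained in the first $p-1$ rails.*

## 3 General algorithm for $\varphi$-Modification

### 3.1 Substitutes

**Definition 7** (substitute). Let $G$ and $G'$ have the same boundary. Then $G'$ is a *substitute* for $G$ if, for every context $K$:

- (S1) $G\oplus K$ and $G'\oplus K$ satisfy the same guarded sentences;
- (S2) if $G\oplus K$ is $h$-sparse, then so is $G'\oplus K$.

A boundaried graph is *reduced* if it has no substitute of smaller size.

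**Lemma 8.** *Every boundaried graph has a substitute of size at most $\exp_{d-1}((b+2)^{O(1)})$. Every $h$-sparse boundaried graph has a substitute of size $O(b+1)$.*

Being a substitute is transitive and preserves $h$-sparsity, so it suffices to bound the size of reduced graphs. We begin with two general facts.

**Lemma 9.** *(i) For each $b$ there is $M(b)$ such that every reduced graph with at most $b$ boundary vertices has size at most $M(b)$.*

*(ii) Let $(X,Y)$ be a separation of a reduced graph $G$. Then $G$ is the union of reduced graphs $G_X$ and $G_Y$ with vertex sets $X$ and $Y$ and boundaries $(B\setminus Y)\cup(X\cap Y)$ and $(B\setminus X)\cup(X\cap Y)$.*

*Proof.* The guarded sentences and $h$-sparsity are finitely many MSO properties. Agreement on them in all contexts has finitely many equivalence classes for each boundary size [4]. This gives (i).

For (ii), assign the edges and guard memberships inside $X\cap Y$ to $G_X$ only. Then $\|G\|=\|G_X\|+\|G_Y\|-|X\cap Y|$. If $K$ is a context for $G$, then $G_Y\cup K$ is a context for $G_X$. A smaller substitute for $G_X$ would therefore give a smaller substitute for $G$. The same holds for $G_Y$. ∎

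We now fix the constants
$$k=\max(m,h^2),\qquad q=M(4k),\qquad r=2q+2k.$$

Our main way of shrinking guards is a locality argument in the style of Ehrenfeucht–Fraïssé games.

**Definition 10** (layering). Let $g\ge1$ and $L=2^mg$. Let $\lambda:V(G)\to\{0,\dots,L\}$ vanish on $B$, and extend it by zero to every context. We call $\lambda(v)$ the *depth* of $v$. The map $\lambda$ is a *$(g,c)$-layering* if there is a map $\tau$ with at most $c$ values, defined on nonempty tuples of at most $m$ vertices of positive depth, with the following property.

Suppose that $\bar u,\bar u'$ have equal length and $\tau(\bar u)=\tau(\bar u')$. Let $\bar v$ be a tuple in some $G\oplus K$ with $|\bar u\bar v|\le m$. If all entries of $\bar u,\bar u'$ have depth at least $g+\max\lambda(\bar v)$, where $\max\emptyset=0$, then $\bar u\bar v$ and $\bar u'\bar v$ satisfy the same atoms in $G\oplus K$.

**Lemma 11.** *For all $g,c$ there is $c'$ such that the following holds. If a reduced graph has a $(g,c)$-layering that vanishes on $R_1\cup\dots\cup R_{i-1}$, then at most $c'$ vertices of $R_i$ have depth $L$.*

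*Proof.* Let $\tau_0(\bar u)$ consist of $\tau(\bar u)$ and the depths and guard memberships of the entries. For $|\bar u|\le m-j$, put
$$\tau_j(\bar u)=\big(\tau_{j-1}(\bar u),\ \{\tau_{j-1}(\bar ux):\lambda(x)>0\}\big).$$
The number of values of each $\tau_j$ is at most some $c'$ depending only on $m,g,c$.

Suppose that $\tau_j(\bar u)=\tau_j(\bar u')$, that $|\bar u\bar v|+j\le m$, and that $\min\lambda(\bar u)-\max\lambda(\bar v)\ge2^jg$. We claim that $\bar u\bar v$ and $\bar u'\bar v$ satisfy the same prenex formulas with at most $j$ guarded quantifiers. For $j=0$ this is the definition. For $j>0$, consider a value $x$ of the first quantified variable, by symmetry on the side of $\bar u$.

- If $\lambda(x)\le\max\lambda(\bar v)+2^{j-1}g$, append $x$ to $\bar v$ on both sides.
- Otherwise choose $x'$ with $\tau_{j-1}(\bar u'x')=\tau_{j-1}(\bar ux)$. Append $x$ to $\bar u$ and $x'$ to $\bar u'$.

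In both cases the guard is respected and the gap remains at least $2^{j-1}g$. The claim follows by induction.

If more than $c'$ vertices of $R_i$ have depth $L$, then two of them, $u$ and $u'$, have the same value of $\tau_{m-i}$. The variables preceding $x_i$ range over vertices of depth $0$. So $u$ and $u'$ are interchangeable as values of $x_i$, and removing $u$ from $R_i$ gives a smaller substitute. ∎

### 3.2 Graphs without a large clique minor

**Lemma 12.** *A reduced $K_r$-minor-free graph with $b\ge1$ has treewidth $O(\sqrt b)$.*

*Proof.* Suppose that the treewidth exceeds $\sqrt b$ times a sufficiently large constant. Apply Theorem 5, and take $p$ from Theorem 6 for $\ell=m+a$.

A *$w$-disk* is a closed disk bounded by a cycle of $\Gamma$ that avoids $X\cap Y$ and contains a subgraph of $\Gamma$ of treewidth at least $w$. It is *free from* a set $U$ if no vertex of $U$ lies in the disk or in a flap with an attachment in the disk. Each vertex spoils at most three of any family of disjoint disks.

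Planar graphs have walls of height linear in their treewidth [19]. Taking disjoint subwalls, or the layers of a subwall, gives two standard facts.

- (P1) If $\Gamma$, or its part in a disk, has treewidth at least a suitable constant times $w\sqrt N$, then it contains $N$ disjoint $w$-disks.
- (P2) For all $N,w$ there is $w'$ such that every $w'$-disk contains a *nest* of $N$ annuli with a $w$-disk in the innermost hole. A nest is a sequence of disjoint $p$-railed annuli $\Delta_1,\dots,\Delta_N$, each in the hole of the previous one, with no edge of $\Gamma$ between two of them.

Consider a nest in a disk free from $B$. The depth of a vertex of $\Gamma$ is the largest $j$ such that the vertex lies in $\Delta_j$ or its hole. The vertices of a flap get the largest depth of its attachments. In all remaining cases, including apices, the depth is $0$. Depth changes by at most one along edges of $G-A$.

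A vertex of a linkage is *special* if it is an end of its path or is next to an apex on its path. At most $2a$ vertices are special for the second reason.

**Claim 13.** *For each $j\in\{1,\dots,N\}$ there are a graph $G_j$, a separation $(X_j,Y_j)$ of $G_j$ of order at most $a+p$, and a vertex $v_j$ of $G$ of depth $j$, with the following properties. All vertices of $G$ of depth greater than $j$ lie in $X_j\setminus Y_j$, and all those of depth less than $j$ lie in $Y_j$. Moreover, for every context $K$:*

*(a) if a linkage in $G\oplus K$ has at most $m$ paths and no special vertex of depth $j$, then its pattern is realizable in $G_j\oplus K$;*

*(b) for every linkage in $G_j\oplus K$ there is one in $(G-v_j)\oplus K$ with the same pattern and no new special vertices.*

*Proof.* Obtain $G^\flat$ from $G$ by deleting every flap with an attachment in $\Delta_j$ and making its attachments a clique. These flaps have depth $j$. The attachments of any other flap lie on one side of $\Delta_j$. Hence $(G^\flat\oplus K)-A$ has the form required by Theorem 6.

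Obtain $G_j$ from $G^\flat$ by deleting all vertices and edges in the band of $\Delta_j$ that are not on the first $p-1$ rails. Let $v_j$ be a vertex of the last rail on the middle cycle. Let $Z_j$ consist of $A$ and, for each other rail, one of its vertices on the middle cycle. A path of $G_j-A$ from depth greater than $j$ to depth less than $j$ crosses the band along a rail, so it meets $Z_j$. This gives the separation, with $X_j\cap Y_j=Z_j$.

For (a), the linkage enters and leaves each deleted flap through attachments, so we can shortcut it to a linkage of $G^\flat\oplus K$. Removing the apices leaves at most $m+a$ paths, none with an end in $\Delta_j$. Apply Theorem 6 to them and restore the apices.

For (b), view the linkage in $(G^\flat-v_j)\oplus K$. Delete the unused edges incident with $A$, and shorten every path to an induced one. The attachments of a deleted flap form a clique on at most three vertices, so they now span at most one edge of the linkage. Hence the added edges used by the linkage can be replaced by paths through distinct flaps. ◇

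The *inner part* of a linkage in $G_j\oplus K$ is its intersection with $G_j[X_j]$. Its ends lie in $Z_j$ or are ends of the whole linkage. Every vertex of $Z_j$ that is an end of the whole linkage, or is incident with one of its other edges, is an end of the inner part. So the inner part can be exchanged for any linkage of $G_j[X_j]$ with the same pattern. The same applies if its ends outside $Z_j$ are moved to other vertices of $X_j\setminus Z_j$.

**Claim 14.** *For all $i,w$ there is $w'$ such that every $w'$-disk free from $B\cup R_1\cup\dots\cup R_{i-1}$ contains a $w$-disk that is also free from $R_i$.*

*Proof.* Put $g=2a+2$ and $L=2^mg$, and take a nest of $L$ annuli. We show that its depth function is a $(g,c)$-layering for a constant $c$ independent of $w$ and $w'$.

Let $\tau(\bar u)$ record the depths and colors of the entries, their equalities, and their adjacencies to one another and to each apex. For every $j<\min\lambda(\bar u)$, let it also record which patterns on $\bar u\cup Z_j$ are realizable in $G_j[X_j]$, naming the entries by their positions.

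Take $\bar u,\bar u',\bar v$ as in Definition 10. Only dp atoms need an argument. Given a linkage with ends in $\bar u\bar v$, there are at least $2a+1$ depths strictly between those of $\bar v$ and those of $\bar u$. One of them, $j$, is not the depth of any special vertex. Apply Claim 13(a), exchange the inner part for the corresponding one for $\bar u'$, and apply Claim 13(b). This realizes the corresponding pattern on $\bar u'\bar v$.

By Lemma 11, at most $c'$ vertices of $R_i$ have depth $L$. By (P1) and (P2), for large $w'$ the nest can be chosen with $3c'+1$ disjoint $w$-disks in its innermost hole. One of them is free from $R_i$. ◇

For any constant $w_0$, our assumption and (P1) give $3b+1$ disjoint $w_0$-disks, and one is free from $B$. Apply Claim 14 for $i=1,\dots,m$ and then (P2). For any prescribed constant $N$, a suitable $w_0$ yields a nest of $N$ annuli in which $B$ and all guards have depth $0$.

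For each $j\le2a+1$ and each pattern on $Z_j$ realizable in $G_j[X_j]$, fix one linkage realizing it. The total number of their special vertices is bounded independently of $N$. So we can choose $N$ so that some $j^*$ with $2a+1<j^*\le N$ is not the depth of any of them.

Consider a linkage in $G\oplus K$ with at most $m$ paths and all ends at depth $0$. For some $j\le2a+1$ it has no special vertex of depth $j$. Apply Claim 13(a), exchange the inner part for the fixed linkage with the same pattern, and apply Claim 13(b). The result has no special vertex of depth $j^*$. Applying both parts of the claim with $j^*$, we realize the pattern without $v_{j^*}$.

The vertex $v_{j^*}$ does not depend on $K$ or on the linkage. Hence $G-v_{j^*}$ is a smaller substitute, a contradiction. ∎

**Corollary 15.** *A reduced $K_r$-minor-free graph has size $O(b+1)$.*

*Proof.* The case $b=0$ follows from Lemma 9(i). Let $\rho_j$ be the maximum of $\|G\|/b$ over such graphs with $1\le b\le(4/3)^j$. It is finite by the same lemma.

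Suppose that $(4/3)^{j-1}<b\le(4/3)^j$. By Lemma 12, there is a separation $(X,Y)$ of order $O(\sqrt b)$ with $|B\setminus X|,|B\setminus Y|\le2b/3$. The graphs $G_X$ and $G_Y$ of Lemma 9(ii) are reduced and $K_r$-minor-free. Their boundary sizes sum to at most $b+O(\sqrt b)$, and for large $j$ each lies between $1$ and $3b/4$. Thus
$$\rho_j\le\rho_{j-1}\big(1+O((3/4)^{j/2})\big).$$
The product of these factors converges. ∎

### 3.3 Unbreakable graphs with a large clique minor

In this subsection, $G$ is reduced and $(q,k)$-unbreakable, and it has a $K_r$ minor. A vertex of $G$ is *heavy* if its degree in $G$ exceeds $q$, and *light* otherwise. We put $B^*=B\cup R_1\cup\dots\cup R_m$. Note that if a branch set of a clique minor is disjoint from the side $X$ of a separation $(X,Y)$, then $Y$ meets every branch set.

Let $F=G\oplus K$, and let $T\subseteq V(F)$ have at most $k$ vertices. For $C\subseteq V(F)$, put $\partial_TC=N_F(C)\cup(T\setminus C)$. We call $C$ a *pocket* of $T$ if every component of $F[C]$ meets $T$ and $C\cap V(G)$ consists of at most $q$ vertices, all light. The empty set is a pocket. The *order* of $C$ is $|\partial_TC|$. Its *torso* is obtained from $F[C\cup\partial_TC]$ by making $\partial_TC$ a clique.

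**Lemma 16.** *If $C$ is a pocket of $T$ of minimum order, then $\partial_TC$ is linked in $F-C$. Consequently, a pattern on $T$ is realizable in $F$ if and only if it is realizable in the torso of $C$.*

*Proof.* Let $Z=\partial_TC$, so $|Z|\le k$. At least $r-q=q+2k$ branch sets avoid $C$. Suppose that a separation $(X,Y)$ of $F-C$ violates the hypothesis of Theorem 4 for these branch sets. Then $|Y\cap V(G)|>q$. Since $(X\cup C,Y)$ is a separation of $F$, unbreakability gives $|(X\cup C)\cap V(G)|\le q$.

Let $C'$ be the union of the components of $F-(X\cap Y)$ that meet $T$. The set $C'$ and all its neighbors lie in $X\cup C$. So $C'$ has no heavy vertex and is a pocket. But $\partial_TC'\subseteq X\cap Y$ has fewer than $|Z|$ vertices, a contradiction. Hence $Z$ is linked in $F-C$.

A linkage in $F$ with ends in $T$ can be shortcut to one in the torso. Conversely, take a linkage in the torso and shorten its paths to induced ones. Its edges inside $Z$ form a matching. They can be replaced by disjoint paths of $F-C$ that meet $Z$ only at their ends. ∎

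For $U\subseteq V(G)$, let $G\langle U\rangle$ be the union of all paths of length at most $q$ in $G$ that start in $U$ and whose vertices, except possibly the last, are light. This graph has at most $|U|(q+1)^q$ vertices, and $G\langle U\cup U'\rangle=G\langle U\rangle\cup G\langle U'\rangle$.

**Lemma 17.** *Let $f:G\langle B\cup\bar u\rangle\to G\langle B\cup\bar u'\rangle$ be an isomorphism that fixes $B$ pointwise, maps $\bar u$ to $\bar u'$, and preserves the partition into light and heavy vertices. Then for every context $K$ and every tuple $\bar v$ in $K$ with $|\bar u\bar v|\le m$, the tuples $\bar u\bar v$ and $\bar u'\bar v$ satisfy the same dp atoms in $F=G\oplus K$.*

*Proof.* Extend $f$ by the identity on $K$. Let $T$ be the set of entries of $\bar u\bar v$, and let $C$ be a pocket of $T$. Every component of $G[C\cap V(G)]$ meets $B\cup\bar u$. So every vertex of $C\cap V(G)$ is reached from $B\cup\bar u$ by a path of light vertices of length less than $q$.

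It follows that all edges of $F$ incident with $C$ belong to $G\langle B\cup\bar u\rangle\cup K$. The images of these light paths show that all edges incident with $f(C)$ belong to $G\langle B\cup\bar u'\rangle\cup K$. Hence $f(C)$ is a pocket of $f(T)$ of the same order, and $f$ is an isomorphism between the two torsos.

The same holds for $f^{-1}$, so pockets of minimum order correspond to each other. Lemma 16 finishes the proof. ∎

We use this to bound the guards, first in general and then in the sparse case.

**Lemma 18.** $|B^*|\le\exp_{d-1}((b+2)^{O(1)})$.

*Proof.* An *assignment* is a partial map $\sigma$ from the variables to $V(G)$ with $\sigma(x_i)\in R_i\cup B$. Let $\tau_d(\sigma)$ record:

- the domain of $\sigma$, and the colors and mutual adjacencies of its values;
- the isomorphism type of $G\langle\operatorname{im}\sigma\rangle$, with the values of $\sigma$ named by their variables, the heavy vertices marked, and each vertex that belongs to $G\langle B\rangle$ named by itself.

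The graph $G\langle\operatorname{im}\sigma\rangle$ has constant size, and $G\langle B\rangle$ has $O(b)$ vertices. So $\tau_d$ has $(b+2)^{O(1)}$ values.

If $\tau_d(\sigma)=\tau_d(\sigma')$, then the recorded isomorphism extends by the identity on $G\langle B\rangle$ to an isomorphism as in Lemma 17. Hence, for any map $\beta$ of other variables to $V(K)\setminus B$, the maps $\sigma\cup\beta$ and $\sigma'\cup\beta$ satisfy the same dp atoms. They also satisfy the same remaining atoms, since a value in $B$ is the same vertex under $\sigma$ and $\sigma'$.

For $j<d$ and an assignment $\sigma$ within the first $j$ blocks, define
$$\tau_j(\sigma)=\big(\tau_d(\sigma),\ \{\tau_{j+1}(\sigma\cup\gamma):\gamma\text{ is an assignment within block }j+1\}\big).$$
For $j\geq1$, the map $\tau_j$ has at most $Q=\exp_{d-1}((b+2)^{O(1)})$ values.

We choose sets $R_i'\subseteq R_i$ block by block, starting from $R_i'=R_i\cap B$. Call an assignment *retained* if the value of each $x_i$ lies in $R_i'\cup B$. To process block $j$, consider every retained $\sigma$ within the earlier blocks. For each value of $\tau_j(\sigma\cup\gamma)$ attained by some $\gamma$ within block $j$, choose one such $\gamma$ and enlarge the sets $R_i'$ to make it retained.

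If $n_j$ vertices, including $B$, have been chosen after block $j$, then $n_j\le n_{j-1}+m(n_{j-1}+1)^mQ$. So $n_d$ satisfies the claimed bound.

Let $G'$ be $G$ with guards $R_i'$. Fix a guarded sentence and a context. Let $\sigma,\sigma'$ be assignments within the first $j$ blocks such that $\sigma'$ is retained and $\tau_j(\sigma)=\tau_j(\sigma')$. Let $\beta$ map the other variables of the sentence in these blocks to $V(K)\setminus B$. We claim that the subformula following block $j$ holds for $\sigma\cup\beta$ in $G\oplus K$ if and only if it holds for $\sigma'\cup\beta$ in $G'\oplus K$.

For $j=d$ this was shown above. For $j<d$, split a choice of values for block $j+1$, on either side, into its parts in $V(G)$ and in $V(K)\setminus B$. Copy the second part to the other side. Match the first part by an assignment giving the same value of $\tau_{j+1}$, which on the side of $G'$ can be chosen retained. Matched assignments have the same domain and the same values in $B$, so the guards are respected. The claim follows by downward induction.

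For $j=0$, it says that $G'$ is a substitute for $G$. Since $G$ is reduced, $R_i'=R_i$ for all $i$. ∎

**Lemma 19.** *If $G$ is $h$-sparse, then it has fewer than $h$ heavy vertices, and $|B^*|=O(b+1)$.*

*Proof.* Suppose that $u_1,\dots,u_h$ are heavy. Delete them, and for all $i\ne j$ add a vertex $z_{ij}$ adjacent to the remaining neighbors of $u_i$. Let $Z$ be the set of the $h(h-1)$ new vertices. At least $r-h$ branch sets survive, and $r-h>\max(q,\frac32k)$.

Suppose that a separation $(X,Y)$ violates the hypothesis of Theorem 4. Some $z_{ij}$ lies outside $Y$. Remove $Z$ from both sides and add $u_1,\dots,u_h$ to both. This gives a separation of $G$ of order less than $h^2\le k$. Its first side contains $N_G(u_i)$, and its second side meets all surviving branch sets. This contradicts unbreakability. So $Z$ is linked, and joining each $z_{ij}$ to $z_{ji}$ yields a subdivision of $K_h$ in $G$. This proves the first statement.

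Let $B_i=B\cup R_1\cup\dots\cup R_i$, $g=2q+1$ and $L=2^mg$. Fix $i$. Give heavy vertices depth $0$. The depth of a light vertex is its distance from $B_{i-1}$ along paths of light vertices, truncated at $L$.

Let $\tau(\bar u)$ be the isomorphism type of the colored graph $G\langle\bar u\rangle$, with the entries named by their positions and each heavy vertex named by itself. It has a constant number of values. Take $\bar u,\bar u',\bar v$ as in Definition 10, and let $\bar v_G$ be the part of $\bar v$ in $G$. By the gap in depth, $G\langle B\cup\bar v_G\rangle$ shares only heavy vertices with $G\langle\bar u\rangle$ and with $G\langle\bar u'\rangle$. So the isomorphism recorded by $\tau$ extends by the identity on $G\langle B\cup\bar v_G\rangle$.

Lemma 17, applied to $\bar u\bar v_G$ and $\bar u'\bar v_G$, shows that the dp atoms agree. The other atoms agree because $G\langle\bar u\rangle$ contains every edge incident with $\bar u$. Thus depth is a $(g,O(1))$-layering.

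At most $h+|B_{i-1}|(q+1)^L$ vertices have depth less than $L$. Lemma 11 now gives $|B_i|=O(|B_{i-1}|+1)$, and we iterate this $m$ times. ∎

It remains to remove the part of $G$ that serves only to route paths.

**Lemma 20.** *We have $\|G\|=O((|B^*|+1)^2)$. If $G$ is $h$-sparse, then $\|G\|=O(|B^*|+1)$.*

*Proof.* For $W\subseteq V(G)$, put $\delta(W)=N_G(W)\cup(B^*\setminus W)$. Start with $W=\emptyset$. While adding at most $q$ vertices to $W$ decreases $|\delta(W)|$, add them. At the end $|W|\le q|B^*|$, and $P=\delta(W)$ has at most $|B^*|$ vertices.

If $|V(G)\setminus W|\le q$, let $G'=G$. Otherwise obtain $G'$ from $G[W\cup P]$ by adding the following *router*, whose vertices have no colors and lie in no guard:

- for each $u\in P$, a path $u,y_{u,1},\dots,y_{u,k}$;
- for each $i\le k$, a path through new vertices $z_{u,i}$, for $u\in P$;
- all edges $y_{u,i}z_{u,i}$.

The new vertices have degree at most three. Up to $k$ disjoint pairs in $P$ can be joined by disjoint paths through the router, with the $i$-th pair using the vertices $z_{u,i}$.

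In both cases $G'$ has $O(|B^*|+1)$ vertices. If $G$ is $h$-sparse, then by Lemma 19 all but $h$ of them have bounded degree. So it suffices to prove that $G'$ is a substitute in the second case.

Fix a context $K$, and put $F=G\oplus K$, $F'=G'\oplus K$ and $J=G[W\cup P]\oplus K$. Let $T\subseteq V(J)$ have at most $k$ vertices. Let $Z$ be a smallest set meeting all $T$–$P$ paths of $J$, and let $C$ be the union of the components of $J-Z$ that meet $T$. Since $C$ avoids $P$, the edges incident with $C$ are the same in $J$, $F$ and $F'$, and $\partial_TC\subseteq Z$.

*The set $Z$ is linked in $F'-C$.* By Menger's theorem, $J-C$ has $|Z|$ disjoint paths from $Z$ to $P$. The router joins their ends in any pairing.

*The set $Z$ is linked in $F-C$.* The separation $(C\cup Z,V(F)\setminus C)$ has order at most $k$, and its second side contains $V(G)\setminus W$. By unbreakability, $|(C\cup Z)\cap V(G)|\le q$. Hence $C$ is a pocket.

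Let $C'$ be any pocket of $T$, and put $U=(C'\cap V(G))\setminus W$. Then
$$\delta(W\cup U)\subseteq(P\setminus U)\cup(\partial_TC'\setminus V(J)).$$
Since $|U|\le q$, the choice of $W$ gives $|P\cap U|\le|\partial_TC'\setminus V(J)|$. A $T$–$P$ path of $J$ that avoids $\partial_TC'$ stays in $C'$ and ends in $P\cap U$. Therefore
$$|Z|\le|\partial_TC'\cap V(J)|+|P\cap U|\le|\partial_TC'|.$$
So $\partial_TC=Z$, the pocket $C$ has minimum order, and Lemma 16 applies.

By the last paragraph of the proof of Lemma 16, both $F$ and $F'$ realize exactly those patterns on $T$ that the torso of $C$ realizes. All guards lie in $V(J)$, where adjacency and colors are unchanged. This proves (S1).

For (S2), take a subdivision of $K_h$ in $F'$. Since $h\ge5$, its branch vertices lie in $J$. Let $T$ consist of the branch vertices and those of their neighbors in the subdivision that lie in $J$. Then $|T|\le h^2\le k$, and we define $C$ and $Z$ as above.

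Consider the edges of the subdivision that do not have both ends in $C\cup Z$. None is incident with $C$. A branch vertex is incident with at most one of them, namely its edge to the router. So these edges form a linkage with ends in $Z$ and no branch vertex in the interior of a path. Replace it by a linkage of $F-C$ with the same pattern that meets $Z$ only at its ends. The result is a subdivision of $K_h$ in $F$. ∎

### 3.4 Combining the two cases

*Proof of Lemma 8.* Let $G$ be reduced. By Lemma 9(i), we may assume that $b\ge3k$. Call $G$ *prime* if no separation $(X,Y)$ of order at most $k$ has both $|B\setminus X|\ge3k$ and $|B\setminus Y|\ge3k$.

If $G$ is prime, then for each separation of order at most $k$, one of $G_X$ and $G_Y$ has at most $4k$ boundary vertices. That graph has at most $M(4k)=q$ vertices, so $G$ is $(q,k)$-unbreakable. Corollary 15 applies if $G$ has no $K_r$ minor, and Lemmas 18–20 apply otherwise. Thus prime graphs satisfy
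$$\|G\|\le(b-2k)\,\psi(b), \tag{1}$$
where $\psi(b)=\exp_{d-1}((b+2)^c)$ in general and $\psi(b)=c$ for $h$-sparse graphs, for a suitable constant $c$.

We extend (1) to all reduced graphs with $b\geq3k$ by induction on $b$. If $G$ is not prime, take a separation showing this. The boundary sizes $b_X,b_Y$ of $G_X,G_Y$ lie between $3k$ and $b-2k$, and $b_X+b_Y\le b+2k$. Both graphs are $h$-sparse if $G$ is. Hence
$$\|G\|\le\|G_X\|+\|G_Y\|\le(b_X+b_Y-4k)\,\psi(b)\le(b-2k)\,\psi(b).\qquad∎$$

### 3.5 The dynamic programming algorithm

*Proof of Theorems 1 and 2.* Rename the variables so that $\varphi$ becomes a Boolean combination of guarded sentences. Its meaning is unchanged when every guard is the whole vertex set.

For Theorem 1, let $\mathcal P$ be the class of guarded graphs satisfying $\varphi$. For Theorem 2, put each variable in its own block, choose $h\geq5$ so that all models of the original sentence are $h$-sparse, and let $\mathcal P$ be the class of $h$-sparse guarded graphs satisfying $\varphi$. For graphs with the same boundary, write $G\sim G'$ if $G\oplus K\in\mathcal P\Leftrightarrow G'\oplus K\in\mathcal P$ for every context $K$.

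We claim that for boundaries of size $O(t)$, every $\sim$-class has a member of size at most $s$, where $s=\exp_{d-1}(t^{O(1)})$ for Theorem 1 and $s=O(t)$ for Theorem 2. The first case is Lemma 8.

In the second case, a graph that is not $h$-sparse is equivalent to its boundary together with a disjoint $K_h$. So let $G$ be $h$-sparse. Containing a subdivision of $K_h$ is expressed by an existential sentence $\theta$ with $h^2$ new variables, which name the branch vertices and their neighbors. Give these variables full guards in $G$ and in every context, and apply Lemma 8 to obtain $G'$. If $G\oplus K$ is not $h$-sparse, then it satisfies $\theta$, and so does $G'\oplus K$. Together with (S2), this shows that the two graphs agree on $h$-sparsity. By (S1) they agree on $\varphi$. After dropping the new guards, we have $G\sim G'$.

For a given boundary there are $2^{O(s\log s)}$ graphs of size at most $s$. A context is itself a boundaried graph, so $\sim$ can be tested using only contexts of size at most $s$. Membership in $\mathcal P$ can be tested by brute force in time $2^{O(s)}$ on graphs of size $O(s)$. Hence, given a graph of size $O(s)$, we can find its *representative*, the first equivalent graph of size at most $s$, in time $2^{O(s\log s)}$.

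Using [3], compute a nice tree decomposition of the input with width $O(t)$ and $O(t|V(G)|)$ nodes. We may assume that the root and leaf bags are empty and that each edge is introduced at exactly one node. A state at a node consists of the set of undeleted vertices of the bag and a representative with this boundary. Its value is the least cost of a partial solution equivalent to the representative.

- **Leaf node.** The only state is the empty graph, with cost $0$.
- **Introduce vertex node.** Either mark the vertex as deleted, or add it as an isolated boundary vertex.
- **Introduce edge node.** If both ends are present, either add the edge or pay for deleting it.
- **Forget node.** If the vertex is deleted, pay for its deletion. Otherwise choose and pay for its colors, add it to all guards, and remove it from the boundary.
- **Join node.** Glue two representatives with the same boundary, and add their costs.

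After each operation, pass to the representative and keep the least cost for each state. Every operation glues on a graph or shrinks the boundary, so it respects $\sim$, and the computed values are correct. The answer is the least value at the root among representatives in $\mathcal P$. The total time is $2^{O(s\log s)}|V(G)|$, which gives both theorems. ∎

## 4 Discussion on special cases of $\varphi$-Modification

### 4.1 Hitting mixed patterns

A *mixed pattern* is a finite set of vertices with required colors, in which some pairs are declared edges, some non-edges, and some *links*. An occurrence in a colored graph is an injective map that respects the colors, edges and non-edges, together with a path for each link. These paths must be internally disjoint from one another and from the image of the map.

**Corollary 21.** *For every finite family of mixed patterns, the minimum weight of a vertex set hitting all their occurrences in a colored graph $G$ can be computed in time $2^{t^{O(1)}}|V(G)|$.*

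*Proof.* An occurrence is described by an existential sentence. It names the images of the vertices, and the first and last internal vertex of each link that is not realized by a single edge. One dp atom, with a single-vertex path at each image, expresses the disjointness. Apply Theorem 1 with $d=1$. ∎

Patterns without links give the problems of [5, 21]. Patterns with only links give the colorful variant of hitting topological minors. A minor whose branch sets must contain prescribed colors corresponds to finitely many such patterns. In these colorful problems the graph left after deletion may be dense.

### 4.2 Sparse target classes

Theorem 2 applies to finding a largest 3-connected planar induced subgraph, or a largest $\ell$-linked subgraph of maximum degree at most $\Delta$, for fixed $\ell$ and $\Delta$. Its one-block case includes hitting a finite family of topological minors, a problem raised in [2]. If the input graphs themselves are $h$-sparse, we may add this condition to $\varphi$. Then every problem $\varphi$-Modification is solvable in time $2^{O(t\log t)}|V(G)|$.

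Edge-disjoint paths can be handled by a local transformation. A graph $H$ is *immersed* in $G$ if its vertices can be mapped to distinct vertices of $G$ and its edges to edge-disjoint paths between the corresponding images.

**Corollary 22.** *For every immersion-closed class, the minimum cost of deleting vertices and edges of $G$ to obtain a member of the class can be computed in time $2^{O(t\log t)}|V(G)|$.*

*Proof.* By [18], the class is defined by finitely many forbidden immersions, and we may assume that there is at least one. Let $\ell$ exceed the number of edges of each of them. Replace each vertex $v$ by a clique $Q_v$ with one red and $\ell-1$ blue vertices. Replace each edge $uv$ by an uncolored vertex adjacent to $Q_u\cup Q_v$. The new graph $G^*$ has treewidth $O(t)$.

A forbidden graph $H$ is immersed in $G$ if and only if $G^*$ has a subdivision of $H$ with red branch vertices. Indeed, each path of an immersion can use its own blue vertices, and the paths of a subdivision project to edge-disjoint walks. Uncolored vertices have degree at most $2\ell$. So the same projection shows that $G^*$ is $h$-sparse, for a constant $h$, whenever $G$ belongs to the class.

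Deleting an edge of $G$ corresponds to deleting its vertex in $G^*$, and deleting $v$ to deleting all of $Q_v$. We enforce the latter by requiring every colored vertex to have $\ell-1$ colored neighbors. Uncolored vertices left attached to at most one clique do not affect the projections. Add $h$-sparsity to the sentence and apply Theorem 2. ∎

## 5 Lower bounds for $\varphi$-Modification

Both reductions start from the W[1]-hard problem Multicolored Clique. We are given $\kappa$ vertex classes, each identified with $\{0,\dots,N-1\}$, and nonempty edge sets $E_{ij}$ between them. We seek one vertex from each class, all pairwise adjacent. Each class gets a small *register*. We select an edge of each $E_{ij}$, and use the registers to check that the selected edges have consistent ends.

The first reduction uses recursively defined numerals in the manner of Frick and Grohe [8].

*Proof of Theorem 3(a).* Let $s$ be the least positive integer with $\exp_d(s^{c+1})\ge N$, and put $n_j=\exp_j(s^{c+1})$. A register consists of a *hub* and $c+1$ groups of $s$ vertices. The $\ell$-th group of every register has a color $g_\ell$.

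A level-$j$ *numeral* over a register is a rooted gadget with a value in $\{0,\dots,n_j-1\}$.

- A level-$0$ numeral is a new vertex with one neighbor in each group. The choice of neighbors is its value.
- A level-$(j+1)$ numeral of value $x$ has a new root adjacent to the roots of $n_j$ new level-$j$ numerals, one of each value. The root of the one with value $y$ is marked exactly when bit $y$ of $x$ is $1$.

Levels, marks and the roles of all vertices are recorded by prescribed colors.

Let $\mathrm{eq}_0(u,v)$ say that $u$ and $v$ have a common neighbor of each color $g_\ell$. Let $\mathrm{diff}_{j+1}(u,v)$ say that there are level-$j$ neighbors $u'$ of $u$ and $v'$ of $v$, exactly one of them marked, with $\mathrm{eq}_j(u',v')$. Put $\mathrm{eq}_{j+1}=\neg\mathrm{diff}_{j+1}$. On roots over the same register, these formulas compare values. Since $\mathrm{eq}_0$ is existential, $\mathrm{diff}_j$ has a prenex form with $j$ blocks, the first existential.

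For each $i<j$, create a path $y_0,e_1,y_1,\dots,e_\ell,y_\ell$, where $e_1,\dots,e_\ell$ represent the edges of $E_{ij}$. The vertex $y_0$ must be colored *off*, the vertex $y_\ell$ must be colored *on*, and each other $y$-vertex must get exactly one of these two colors. An $e$-vertex is *active* if it has neighbors of both colors. Each path has an active vertex, and any one $e$-vertex can be made the only active one.

Join each $e$-vertex to the roots of two new level-$d$ numerals, over registers $i$ and $j$, whose values are the ends of its edge. The permitted colorings cost $0$, and all other choices cost $\infty$.

Let $\varphi$ say that no two level-$d$ roots that have a common hub neighbor, and each have an active neighbor, satisfy $\mathrm{diff}_d$. Here each hub is made adjacent to all level-$d$ roots over its register. The sentence has $d$ blocks, and a solution of cost $0$ exists exactly when there is a multicolored clique.

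Deleting the registers leaves a forest, so the treewidth is at most $t=\kappa((c+1)s+1)+1$. If $s$ exceeds a suitable computable function of $\kappa$, then $t^c\le(s-1)^{c+1}$ and $s^{c+1}\le2^{(s-1)^{c+1}}$. By minimality of $s$, both $\exp_d(t^c)$ and $n_{d-1}$ are then less than $N$. So the construction and the assumed algorithm take polynomial time. Otherwise $N$ is bounded by a computable function of $\kappa$, and we use brute force. This gives $\mathrm{FPT}=\mathrm{W}[1]$. ∎

The second reduction stores values as permutations, as in the ETH-based bounds of [13, 1].

*Proof of Theorem 3(b).* Let $s\geq2$ be least with $s!\ge N$, so $s\log s=O(\log N)$. A register consists of two groups of $s$ vertices, and each value is encoded by a different perfect matching between the groups. Add one vertex $z$ adjacent to all register vertices.

For each edge $e\in E_{ij}$, create $2s$ *cells* $p_1,\dots,p_{2s}$. Each cell is adjacent to one matched pair, so that the cells describe the two ends of $e$ in registers $i$ and $j$. Add *switches* $c_1,\dots,c_{2s}$ and the cycle $p_1c_1\dots p_{2s}c_{2s}$. Extend each edge of this cycle to a $K_4$ using two new vertices.

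For each $i<j$, take a further $K_4$ and replace one of its edges by a path through the switches $c_1$ of all $e\in E_{ij}$. The budget is $2s\sum_{i<j}|E_{ij}|$.

The gadget of $e$ has $4s$ copies of $K_4$, and each vertex lies in at most two of them. So a solution within the budget deletes, for each $e$, either exactly its cells or exactly its switches, and it deletes nothing else. For each $i<j$, it must delete the switches of some $e\in E_{ij}$, whose cells then survive. If the surviving cells describe two different matchings in one register, then they give a cycle through at least four register vertices. Together with $z$, this contains a subdivision of $K_4$. Hence the selected edges form a multicolored clique.

Conversely, given a clique, delete the switches of its edges and the cells of all other edges. Every remaining block with an edge is a single edge, a triangle, $K_4$ minus an edge, or some $K_{2,\ell}$. None contains a subdivision of $K_4$.

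Without $z$ and the registers, the graph has treewidth at most three. So we may take $t=2s\kappa+4$. If $s\ge\kappa$ and $\omega(t)\ge\kappa$, then $t\log t/\omega(t)=O(\log N)$, and the assumed algorithm takes polynomial time. Otherwise $N$ is bounded by a computable function of $\kappa$. Again $\mathrm{FPT}=\mathrm{W}[1]$. ∎

## 6 Conclusions and open problems

For problems definable in FO+dp, the worst-case dependence on treewidth is a tower whose height is the number of quantifier blocks. If the target class excludes a topological minor, it is $2^{O(t\log t)}$.

The degree of the polynomial in Theorem 1 depends on the constant $q$, for which we have no explicit bound. For colorful subgraph hitting, the degree found in [5] is the largest size of a minimal separator of the pattern. Is there a similar invariant for mixed patterns? It would also be interesting to know whether Theorem 2 extends to the fragments of MSO with restricted set quantification studied in [20], or to dp atoms that prescribe the parities of the paths.
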